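# The sharp noise sensitivity of randomly signed sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flip each term of a randomly signed sum independently with probability $\delta$. We prove that for all $\delta$ below an absolute constant, and for all $\delta$ in an interval around $1/4$, the sum changes sign with probability at most $\frac1\pi\arccos(1-2\delta)$. The bound holds for all weights and any number of terms, and it is best possible. In particular, the optimal constant in Peres's theorem is $2/\pi$, which answers a question of Peres. For halfspaces whose influences are below an absolute constant, we prove the same bound for every $\delta\le 1/2$, and we prove the Benjamini–Kalai–Schramm conjecture $W^{\le1}\ge 2/\pi$. For arbitrary halfspaces we prove $W^{\le1}\ge5/9$.

## 1. Introduction

Let $x_1,\dots,x_n$ be independent random signs, and let $S=\sum w_ix_i$ with $\sum w_i^2=1$. Which inequalities does $S$ satisfy for every choice of weights, and what are the sharp constants?

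Tomaszewski's conjecture $\Pr[|S|\le1]\ge\frac12$ is one such problem. Boppana and Holzman [3] proved the bound $13/32$, and Keller and Klein [10] proved the conjecture. De, Diakonikolas and Servedio [4] studied it together with a companion problem of Benjamini, Kalai and Schramm [1], which has remained open. That problem is a limiting case of the following question: how likely is a random part of the sum to outweigh the rest?

A *halfspace* is a function $f:\{\pm1\}^n\to\{\pm1\}$ of the form $\operatorname{sgn}(w_0+\sum w_ix_i)$. Its *noise sensitivity* $\mathrm{NS}_\delta(f)$ is the probability that $f$ changes when each $x_i$ is flipped independently with probability $\delta$. The *influence* of $x_i$ on a halfspace is $|\hat f(i)|=|\mathbb E[fx_i]|$. We write $W^{\le1}(f)=(\mathbb Ef)^2+\sum_i\hat f(i)^2$.

For simple majority, as $n\to\infty$, the noise sensitivity tends to
$$G(\delta)=\frac1\pi\arccos(1-2\delta)=\frac2\pi\arcsin\sqrt\delta .$$
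The "Majority is Least Stable" conjecture (see [1, 13]) is false for fixed odd $n\ge5$ [2, 7]; see also [8]. Its dimension-free form asserts that every halfspace satisfies
$$\mathrm{NS}_\delta(f)\le G(\delta)\qquad(0\le\delta\le\tfrac12).\tag{1}$$

**Previous results.** Each end of the range of $\delta$ gives a well-known open problem [13].

* **Small noise.** Benjamini, Kalai and Schramm proved $\mathrm{NS}_\delta=O(\delta^{1/4})$. The best known bound is Peres's $(\sqrt{2/\pi}+o(1))\sqrt\delta$. Peres asked whether $\sqrt{2/\pi}$ can be replaced by $2/\pi$ [14, Remark 4].
* **Large noise.** As $\delta\to\frac12$, (1) implies the Benjamini–Kalai–Schramm conjecture $W^{\le1}(f)\ge2/\pi$. The known lower bounds are $1/2$ (Gotsman and Linial [6]), $1/2+c$ [4], and $0.55100929$ (Fang and Wang [5]). When the weights are small, normal approximation gives $2/\pi-o(1)$; see [11].

**New results.**

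**Theorem 1.** *There is an absolute constant $\tau>0$ such that (1) holds for a halfspace $f$, in any number of variables, in each of the following cases:*

* *(a) $\delta\le\tau$;*
* *(b) $|\delta-\frac14|\le\tau$;*
* *(c) all influences of $f$ are at most $\tau$, and $\delta\le\frac12$ is arbitrary.*

**Theorem 2.** *Every halfspace satisfies $W^{\le1}(f)\ge5/9$. If all its influences are at most $\tau$, then $W^{\le1}(f)\ge2/\pi$.*

In cases (a) and (b), the supremum of $\mathrm{NS}_\delta$ over all halfspaces is therefore exactly $G(\delta)$. Case (a) answers Peres's question, and does so with no error term. (Peres allows $\operatorname{sgn}0=0$. This does not affect his question, which concerns $n\to\infty$ nonzero weights, where ties have probability $O(n^{-1/2})$.)

In terms of signed sums, let $A$ contain each index independently with probability $\delta$. In cases (a) and (b), all real weights satisfy the sharp inequality
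$$\Pr\Big[\Big|\sum_{i\in A}w_ix_i\Big|>\Big|\sum_{i\notin A}w_ix_i\Big|\Big]\le\frac2\pi\arcsin\sqrt\delta .$$

We do not prove (1) in full. It remains open when $f$ has an influence larger than $\tau$ and $\delta$ lies outside the two intervals. We also do not compute $\tau$.

**Method.** Normal approximation cannot prove these results, because the sign of its error is what is at stake. When the weights are close to a lattice, that error depends on how arbitrarily small perturbations break near-ties.

Section 3 proves (1) at $\delta=\frac14$ by an argument that uses only the order of the values of the sum. Section 4 expands each Fourier level of a halfspace to first order in $\sum w_i^4$. Section 5 uses this expansion for small $\delta$. Section 6 shows that the first-order error in (1) is governed by a convex function of the squared correlation. The result at $\delta=\frac14$ then determines its sign at every noise rate.

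## 2. Preliminaries

Norms and inner products are those of $L^2(\{\pm1\}^n)$. Write $g=\sum_B\hat g(B)x_B$, where $x_B=\prod_{i\in B}x_i$. Let $\Pi_k$ be the projection onto degree $k$, and put $W_k=\|\Pi_kf\|^2$. Then
$$\mathrm{Stab}_\rho(f):=\sum_k\rho^kW_k=1-2\,\mathrm{NS}_{(1-\rho)/2}(f).$$
For $A\subseteq[n]$ put $g_A=\mathbb E[g\mid (x_i)_{i\in A}]=\sum_{B\subseteq A}\hat g(B)x_B$. In particular, $S_A=\sum_{i\in A}w_ix_i$.

Throughout, $b=\sqrt{2/\pi}$ and $Z$ is a standard Gaussian. The letters $c,C$ denote positive absolute constants that may change from line to line. Inequality (1) says that $\mathrm{Stab}_\rho(f)\ge b^2\arcsin\rho$ for $\rho=1-2\delta$.

**Standard halfspaces.** Given a halfspace $f$, let
$$\tilde f(x_0,x)=x_0f(x_0x)=\operatorname{sgn}\Big(w_0x_0+\sum w_ix_i\Big),$$
where the defining form of $f$ is chosen never to vanish. This moves the Fourier weight on each even level up by one level. Hence $\mathrm{Stab}_\rho(\tilde f)\le\mathrm{Stab}_\rho(f)$ for $\rho\in[0,1]$, and $W_1(\tilde f)=W^{\le1}(f)$.

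After sign changes and a small perturbation of the weights, $\tilde f$ is *standard*. By this we mean that it equals $\operatorname{sgn}S$, where the weights are positive, linearly independent over $\mathbb Q$, and have squares summing to $1$.

For a unit vector $w$ put
$$\kappa=\sum w_i^4,\qquad \mu=\max|w_i|.$$
Then $\mu^4\le\kappa\le\mu^2$, $\ \sum|w_i|^3\le\kappa^{1/2}$, and $\sum w_i^6\le\kappa^{3/2}$.

**Two quoted results.** The Berry–Esseen theorem gives
$$\sup_t|\Pr[S\le t]-\Pr[Z\le t]|\le\sqrt\kappa,\qquad\text{so}\qquad\Pr[|S|\le y]\le y+2\sqrt\kappa.\tag{2}$$

Next, let $f=\operatorname{sgn}(w_0+S)$ take its less likely value with probability $\varepsilon$. Keller and Klein [9] proved that its largest influence is $\Theta\big(\varepsilon\min\{1,\mu\sqrt{\log(1/\varepsilon)}\}\big)$. We use only the consequence
$$\max_i|\hat f(i)|\ge c\,\varepsilon\mu.\tag{3}$$

**Classical formulas.** As in Haagerup's work on Khintchine's inequality, we use
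$$|s|=\frac2\pi\int_0^\infty\frac{1-\cos ts}{t^2}\,dt.\tag{4}$$

Let $H_k$ be the orthonormal Hermite polynomials. They satisfy $H_k'=\sqrt kH_{k-1}$ and $sH_k=\sqrt{k+1}H_{k+1}+\sqrt kH_{k-1}$. Put $\gamma_k=\mathbb E[\operatorname{sgn}(Z)H_k(Z)]$, which vanishes for even $k$. Integration by parts gives $\gamma_k=bH_{k-1}(0)/\sqrt k$. Together with Sheppard's formula, this yields
$$\gamma_1=b,\qquad H_k'(0)=\frac{k\gamma_k}{b},\qquad \sqrt{(k+1)(k+2)}\,\gamma_{k+2}=-k\gamma_k,\qquad\sum_k\gamma_k^2\rho^k=b^2\arcsin\rho.\tag{5}$$

## 3. Noise rate one quarter

The identity in the next proof is a form of the one behind Lehmann's two-sample test [12].

**Proposition 3.** *Let $f$ be standard, and put $J_i=\sum_{B\ni i}2^{-|B|}\hat f(B)^2$. Then*
$$\mathrm{Stab}_{1/2}(f)\ge\frac13+\frac38\sum_iJ_i^2 .$$

*Proof.* Fix $A\subseteq[n]$. Let $U,V$ be independent and uniform on $[-1,1]$. Realize $S_A$ and $-S_{A^c}$ as $q_1(U)$ and $q_2(V)$, with $q_1,q_2$ nondecreasing. Put
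$$F=\operatorname{sgn}(q_1(U)-q_2(V)),\qquad\varphi=\mathbb E[F\mid U],\qquad\psi=\mathbb E[F\mid V].$$
Then $\mathbb E\varphi^2=\|f_A\|^2$ and $\mathbb E\psi^2=\|f_{A^c}\|^2$.

For fixed $V$, the function $F$ is $\pm1$-valued and nondecreasing in $U$, with mean $\psi$. Thus $F=\operatorname{sgn}(U+\psi)$ almost surely, and $\mathbb E[UF\mid V]=(1-\psi^2)/2$. It follows that $\mathbb E\psi^2=1-2\mathbb E[U\varphi]$. Since $\mathbb EU^2=\frac13$, Cauchy–Schwarz gives
$$\mathbb E\varphi^2+\mathbb E\psi^2=\tfrac23+\mathbb E(\varphi-U)^2\ge\tfrac23+3\big(\mathbb E[U\varphi]-\tfrac13\big)^2=\tfrac23+\tfrac34\big(\mathbb E\psi^2-\tfrac13\big)^2 .$$

Average over a uniformly random set $A$. Since $\mathbb E_A\|f_A\|^2=\mathrm{Stab}_{1/2}(f)$, we obtain
$$2\,\mathrm{Stab}_{1/2}(f)\ge\tfrac23+\tfrac34\operatorname{Var}_A\|f_A\|^2 .$$
The signs $\epsilon_i=2\cdot\mathbf 1_{i\in A}-1$ are orthonormal, have mean zero, and satisfy $\mathbb E_A[\epsilon_i\|f_A\|^2]=J_i$. By Bessel's inequality, the variance is at least $\sum J_i^2$. ∎

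Since $b^2\arcsin\frac12=\frac13$, this proves (1) at $\delta=\frac14$ for every halfspace.

A standard $f$ is odd, so the proposition also gives $\frac13\le\frac12W_1+\frac18(1-W_1)$. Hence $W_1\ge\frac59$, which proves **the first assertion of Theorem 2**.

## 4. The Fourier levels of a halfspace

In this section $f=\operatorname{sgn}S$ is standard. We do not assume that $\kappa$ is small. The notation $O_*(t)$ means a number or function of absolute value or norm at most $C(k+1)^Ct$, where $k$ is the level under discussion.

### 4.1 Raising and lowering operators

Write $g=E_ig+x_iD_ig$, where $E_ig$ and $D_ig$ do not depend on $x_i$. Define
$$a=\sum w_iD_i,\qquad a^*=\sum w_ix_iE_i,\qquad N=\sum w_i^2x_iD_i .$$
The operator $a$ lowers degree by one, and its adjoint $a^*$ raises degree by one. Also $Nx_B=N_Bx_B$, where $N_B=\sum_{i\in B}w_i^2$. Direct calculation gives
$$Sg=ag+a^*g,\qquad aa^*-a^*a=I-2N.\tag{6}$$
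If $g$ has degree at most $k$, then $\sum\|D_ig\|^2\le k\|g\|^2$. On such functions, $\|a\|\le\sqrt k$, $\ \|a^*\|\le\sqrt{k+1}$, and $\|N\|\le k\sqrt\kappa$.

The discrete analogue of $H_k(Z)$ is
$$e_k=\sqrt{k!}\sum_{|B|=k}\ \prod_{i\in B}w_ix_i .$$
Comparing coefficients shows that
$$a^*e_k=\sqrt{k+1}\,e_{k+1},\qquad ae_k=\sqrt k\,(I-N)e_{k-1},\qquad\sqrt k\,a^*Ne_{k-1}=(k-1)Ne_k.\tag{7}$$

Draw $i_1,\dots,i_k$ independently with probabilities $w_i^2$. Then
$$\langle N^je_k,e_k\rangle=\mathbb E\big[(w_{i_1}^2+\dots+w_{i_k}^2)^j\,;\ i_1,\dots,i_k\text{ distinct}\big].$$
A given pair of draws coincides with probability $\kappa$. Two different pairs both coincide with probability at most $\kappa^{3/2}$. Therefore $\|e_k\|\le1$, and
$$\|e_k\|^2=1-\tbinom k2\kappa+O_*(\kappa^{3/2}),\qquad\langle Ne_k,e_k\rangle=k\kappa+O_*(\kappa^{3/2}),\qquad\|Ne_k\|\le k\kappa^{3/4}.\tag{8}$$
Similarly, $\|D_ie_k\|^2\le kw_i^2$.

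### 4.2 The expansion

Let $S_i=S-w_ix_i$, so that $D_if=\mathbf 1\{|S_i|<w_i\}$. Define
$$m_j=\sum_iw_iS_i^{\,j}D_if\quad(j=0,1,2),\qquad M=\mathbb Em_2,\qquad r_k=\Pi_kf-\gamma_ke_k .$$
On the event $D_if=1$ we have $|S|<2w_i$. So (2) gives $\hat f(i)=\mathbb ED_if\le2w_i+2\sqrt\kappa$, and hence $\|D_if\|\le2\kappa^{1/8}$. It follows that
$$0\le M\le\sum w_i^3\hat f(i)\le4\kappa,\qquad\|m_2\|+\|Sm_1\|=O(\kappa^{5/8}),\qquad\|Sm_2\|=O(\kappa^{9/8}).\tag{9}$$

**Proposition 4.** *For every odd $k$,*
$$\|r_k\|=O_*(\kappa^{1/2}),\qquad r_k=-\Pi_km_1+O_*(\kappa^{5/8}),\tag{10}$$
$$\langle f,e_k\rangle=\gamma_k\Big(1+\frac\kappa4-\frac{kM}{2b}-\frac{(k-1)^2\kappa}4\Big)+O_*(\kappa^{9/8}),\tag{11}$$
$$W_k=\gamma_k^2+k\gamma_k^2\Big(\frac\kappa2-\frac Mb\Big)+\|r_k\|^2+O_*(\kappa^{9/8}).\tag{12}$$

*Proof.* **Step 1: a bound on $m_1$.** Let $P$ have degree at most $k$. By Cauchy–Schwarz, $\langle m_1,P\rangle^2\le M\,\mathbb E[m_0P^2]$. Since $m_0=af$, equation (6) gives
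$$\mathbb E[m_0P^2]=\mathbb E[|S|P^2]-\langle f,a(P^2)\rangle .$$
Moreover, $a(P^2)=2P\,aP-2\sum w_ix_i(D_iP)^2$. Thus
$$\langle m_1,P\rangle^2\le M\Big(\mathbb E[|S|P^2]+2\|P\|\,\|aP\|+2k\mu\|P\|^2\Big).\tag{13}$$
Since $\|SP\|\le2\sqrt{k+1}\,\|P\|$, this yields $\|\Pi_km_1\|=O_*(\kappa^{1/2})$.

**Step 2: the levels of $|S|$.** We claim that for $k\ge1$,
$$\Pi_k|S|=\frac{\gamma_{k-1}}{\sqrt k}\,e_k+O_*(\kappa^{5/8}).\tag{14}$$

Put $T=\kappa^{-1/2}$. The part of (4) with $t>T$ is a constant plus a function $R(s)$. Integration by parts gives $|R(s)|\le2T^{-1}\min\{1,(T|s|)^{-1}\}$. By (2), $\mathbb E\min\{1,(TS)^{-2}\}=O(1/T)$. Hence $\|R(S)\|=O(\kappa^{3/4})$.

For $t\le T$ we compare $e^{\mathrm itS}$ with
$$\Omega_t=e^{-t^2/2}\prod_j(1+\mathrm itw_jx_j)=\omega_t\exp\Big(\mathrm i\sum_jx_j\arctan(tw_j)\Big),$$
where $\omega_t\ge 0$ is a constant with $1-\kappa t^4/4\le\omega_t\le1$. Since $|y-\arctan y|\le|y|^3/3$,
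$$\|e^{\mathrm itS}-\Omega_t\|\le\kappa^{3/4}(t^3+t^4).$$

For $t\le T$ we also have $\sum\sin^2(tw_j)\ge t^2-\kappa t^4/3\ge2t^2/3$, so
$$\sum_k4^{-k}\|\Pi_ke^{\mathrm itS}\|^2=\prod_j\big(1-\tfrac34\sin^2(tw_j)\big)\le e^{-t^2/2}.$$
The corresponding sum for $\Omega_t$ is $e^{-t^2}\prod_j(1+t^2w_j^2/4)\le e^{-t^2/2}$, for all $t$. So both level-$k$ parts have norm at most $\chi_k(t)=\min\{1,2^ke^{-t^2/4}\}$.

Taking a weighted geometric mean of the two bounds, we get
$$\int_0^T\|\Pi_k(e^{\mathrm itS}-\Omega_t)\|\frac{dt}{t^2}\le2\kappa^{5/8}\int_0^\infty(t^3+t^4)^{5/6}\chi_k(t)^{1/6}\frac{dt}{t^2}=O_*(\kappa^{5/8}).$$
Also $\int_T^\infty\|\Pi_k\Omega_t\|\,t^{-2}dt\le\kappa\int_0^\infty\chi_k=O_*(\kappa)$.

Finally, $\Pi_k\Omega_t=\mathbb E[e^{\mathrm itZ}H_k(Z)]\,e_k$. By (4),
$$-\frac2\pi\int_0^\infty\operatorname{Re}\Pi_k\Omega_t\,\frac{dt}{t^2}=\mathbb E[|Z|H_k(Z)]\,e_k=\frac{\gamma_{k-1}}{\sqrt k}\,e_k .$$
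This proves (14).

**Step 3: proof of (10).** Since $|S|=Sf$, we have $D_i|S|=w_iE_if+S_iD_if$. Therefore
$$a|S|=(I-N)f+m_1 .$$
Project onto level $k$ and use (14) and (7). This gives
$$(I-N)r_k=-\Pi_km_1+O_*(\kappa^{5/8}).$$
We have $\|Nr_k\|\le k\sqrt\kappa\,\|r_k\|$ and $\|r_k\|\le2$. So Step 1 gives $\|r_k\|=O_*(\kappa^{1/2})$. In turn $\|Nr_k\|=O_*(\kappa)$, and (10) follows.

**Step 4: proof of (11) for $k=1$.** We use Stein's method. The odd $C^1$ function
$$g(s)=\operatorname{sgn}(s)\Big(1-b\int_0^\infty e^{-|s|t-t^2/2}dt\Big)$$
satisfies $sg(s)-g'(s)=|s|-b$. Write $g'(s)=-|s|+\phi(s)$, so that $\phi(s)=b+sg(s)$. Then $\phi$ is $C^2$, with
$$\phi''(s)=b\int_0^\infty t^3e^{-|s|t-t^2/2}dt .$$
This function is bounded, Lipschitz, and decreasing in $|s|$. Also
$$\mathbb E\phi''(Z)=b^2\iint_{s,t>0}t^3e^{-(s+t)^2/2}\,ds\,dt=\frac{3b}4 .$$
By (2), $\mathbb E\phi''(S)=3b/4+O(\sqrt\kappa)$. Now
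$$\mathbb E|S|-b=\mathbb E[Sg(S)-g'(S)]=\sum_iw_i^2\,\mathbb E\Big[\frac1{2w_i}\int_{S_i-w_i}^{S_i+w_i}g'-\frac{g'(S_i+w_i)+g'(S_i-w_i)}2\Big].$$
The term $-|s|$ contributes exactly $(w_i^2-S_i^2)D_if/(2w_i)$ to the bracket. The term $\phi$ contributes $-w_i^2\phi''(S)/3+O(w_i^3)$. Hence
$$\mathbb E|S|-b=\frac12\Big(\sum w_i^3\hat f(i)-M\Big)-\frac{b\kappa}4+O(\kappa^{5/4}).$$
Since $\hat f(i)=bw_i+\hat r_1(i)$, (10) gives $\sum w_i^3\hat f(i)=b\kappa+O(\kappa^{5/4})$. Thus
$$\langle f,e_1\rangle=\mathbb E|S|=b+\frac{b\kappa}4-\frac M2+O(\kappa^{5/4}).\tag{15}$$

**Step 5: higher levels.** Put $z_k=\langle m_2,e_k\rangle$, $\ y_k=\langle m_1,e_k\rangle$ and $\beta_k=\langle f,e_k\rangle$. By (6) and (7),
$$Se_k=\sqrt{k+1}\,e_{k+1}+\sqrt k\,e_{k-1}-\sqrt k\,Ne_{k-1}.\tag{16}$$
We derive three recurrences from (16). In each of them, the coefficient of the later term is at least that of the earlier term. So errors accumulate only polynomially in $k$.

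First, pair (16) with $m_2$. By (8) and (9),
$$\sqrt{k+1}\,z_{k+1}+\sqrt k\,z_{k-1}=O_*(\kappa^{9/8}).$$
Since $z_0=M$, the Hermite recurrence at $0$ gives $z_k=MH_k(0)+O_*(\kappa^{9/8})$.

Second, $Sm_1=m_2+\sum w_i^2x_iS_iD_if$. The inner product of the last sum with $e_k$ has absolute value at most $\sum w_i^3\|D_if\|\,\|D_ie_k\|=O_*(\kappa^{9/8})$. Pair (16) with $m_1$, and use Step 1 and (8). This gives
$$\sqrt{k+1}\,y_{k+1}+\sqrt k\,y_{k-1}=MH_k(0)+O_*(\kappa^{9/8}).$$
Compare this with the derivative of the Hermite recurrence at $0$. For odd $k$ we obtain $y_k=MH_k'(0)+O_*(\kappa^{9/8})$.

Third, $m_1=S\,af-Nf$. So (16) and (7) give
$$y_k=\sqrt{(k+1)(k+2)}\,\beta_{k+2}+k\beta_k-k\langle f,Ne_k\rangle .$$
By (8) and (10), $\langle f,Ne_k\rangle=k\kappa\gamma_k+O_*(\kappa^{5/4})$. Using (5), we conclude that for odd $k$,
$$\sqrt{(k+1)(k+2)}\,\beta_{k+2}+k\beta_k=k\gamma_k\Big(\frac Mb+k\kappa\Big)+O_*(\kappa^{9/8}).$$
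By (5), the main term of (11) solves this recurrence without its error term. The initial value is (15). This proves (11).

Finally, $W_k=2\gamma_k\beta_k-\gamma_k^2\|e_k\|^2+\|r_k\|^2$. Substituting (8) and (11) gives (12). ∎

## 5. Small noise

In this section $0<\delta\le1/10$, and $A$ contains each index independently with probability $\delta$. If $P$ is homogeneous of degree $k$, then $\mathbb E_A\|P_A\|^2=\delta^k\|P\|^2$.

Let $f$ be standard, and put $g^A=\operatorname{sgn}S_A$, with $g^\emptyset=0$. By the symmetry of $S_{A^c}$,
$$f_A=g^A\cdot\Pr\big[|S_{A^c}|<|S_A|\ \big|\ (x_i)_{i\in A}\big].$$
This gives the following identity, which is essentially the starting point of Peres's proof [14]:
$$\mathrm{NS}_\delta(f)=\Pr[|S_A|>|S_{A^c}|]=\mathbb E|f_A|=\mathbb E_A\langle f,g^A\rangle.\tag{17}$$

The first lemma shows that the first absolute moment of a randomly thinned sum lies below the Gaussian value, and quantifies the gap.

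**Lemma 5.** *For a unit vector $u$, put $\Delta(u)=\sum u_i^2\min\{u_i^2/\delta,1\}$. There is an absolute constant $c_1>0$ such that*
$$\mathbb E\Big|\sum_{i\in A}u_ix_i\Big|\le\sqrt\delta\,\big(b-c_1\Delta(u)\big).$$

*Proof.* Let $z=1-\cos\theta$. The function $6(\theta^2/2-z)-z^2$ is even, vanishes at $0$, and has second derivative $4z^2$. So it is nonnegative. Hence
$$\log(1-\delta z)\ge-\delta z-\delta^2z^2\ge-\frac{\delta\theta^2}2+\delta(1-6\delta)\Big(\frac{\theta^2}2-z\Big)\ge-\frac{\delta\theta^2}2+c\,\delta\theta^2\min\{\theta^2,1\}.$$
Take $\theta=tu_i/\sqrt\delta$ and sum over $i$. The characteristic function of $\delta^{-1/2}\sum_{i\in A}u_ix_i$ is then at least $e^{-t^2/2}$ for all $t$. For $t\ge1$ it is at least $e^{-t^2/2}(1+c\Delta(u))$. Now apply (4). ∎

The second lemma already gives the constant $2/\pi$ in Peres's theorem.

**Lemma 6.** *Let $f:\{\pm1\}^n\to[-1,1]$ be odd, and put $v=\max_i|\hat f(i)|$. For $\delta$ below an absolute constant,*
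$$\mathbb E|f_A|\le\sqrt\delta\,(b^2-cv^2)+C\delta v+\delta^{3/2}.$$

*Proof.* Fix a small absolute constant $\varepsilon>0$, chosen below, and assume $\delta\le4\varepsilon^2$. Choose $i_0$ with $|\hat f(i_0)|=v$. Let $Q$ consist of $i_0$ and all $i$ with $|\hat f(i)|\ge\varepsilon$. Then $|Q|\le1+\varepsilon^{-2}$.

Write $\sum_{i\notin Q}\hat f(i)x_i=\lambda U$, where $\lambda\ge0$, $\ U=\sum_{i\notin Q}u_ix_i$, and $u$ is a unit vector. (If this sum vanishes, omit the corresponding term below.) Splitting $f$ into three parts gives
$$\mathbb E|f_A|\le\lambda\,\mathbb E|U_A|+\delta|Q|v+\delta^{3/2},$$
where the last term bounds the contribution of degrees at least $3$.

If $\lambda\le\frac12$, Lemma 5 finishes the proof, because $b/2<b^2$. So suppose $\lambda>\frac12$. Then $|u_i|\le2\varepsilon$ for all $i$, and hence
$$\kappa':=\sum u_i^4\le4\varepsilon^2\Delta(u).$$

Set $\operatorname{sgn}0=1$. Since $U$ does not depend on $x_{i_0}$, we have $\mathbb E|f-\operatorname{sgn}U|\ge v$. By (2) with $y=v/8$,
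$$\mathbb E|U|-\lambda=\mathbb E\big[|U|\,|f-\operatorname{sgn}U|\big]\ge y\big(v-2y-4\sqrt{\kappa'}\big)\ge\frac{v^2}{16}-2\kappa'.$$
By (15) and continuity in the weights, $\mathbb E|U|\le b+C\kappa'$. Thus $\lambda\le b-v^2/16+C\kappa'$. Lemma 5 now gives
$$\frac{\lambda\,\mathbb E|U_A|}{\sqrt\delta}\le b\lambda-\frac{c_1}2\Delta(u)\le b^2-\frac{bv^2}{16}+\Big(4C\varepsilon^2-\frac{c_1}2\Big)\Delta(u).$$
Choose $\varepsilon$ so that the last coefficient is negative. ∎

To remove the error term, we need one more estimate.

**Lemma 7.** *For every standard $f$ and every $\delta\le1/10$,*
$$\mathrm{NS}_\delta(f)=G(\delta)+b\big(\mathbb E|S_A|-b\sqrt\delta\big)+O(\kappa),$$
*with an absolute implied constant.*

*Proof.* Put $V=\delta^{-1}\sum_{i\in A}w_i^2$ and $K=\kappa/\delta$. Then
$$\mathbb EV=1,\qquad\mathbb E(V-1)^2\le K,\qquad\mathbb E(V-1)^4\le3K^2+\delta^{-3}\sum w_i^8\le4\kappa^2\delta^{-3}.$$
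So the event $\mathcal G=\{|V-1|\le\frac12\}$ satisfies $\Pr[\mathcal G^c]\le\min\{4K,\,64\kappa^2\delta^{-3}\}$.

In (17), write $f=bS+F$, where
$$F=r_1+\sum_{k\ge3}\Pi_kf=\sum_{k\ge3}\gamma_ke_k+\sum_{k\ge1}r_k .$$
All sums are over odd $k$. The term $bS$ contributes $b\,\mathbb E|S_A|$. By Cauchy–Schwarz, the contribution of $F$ on $\mathcal G^c$ has absolute value at most
$$\big(\sqrt\delta\,\|r_1\|+\delta^{3/2}\big)\Pr[\mathcal G^c]^{1/2}=O(\kappa).$$

On $\mathcal G$, the function $g^A$ is a standard halfspace with weights $w_i/\sqrt{\delta V}$, for $i\in A$. Denote its associated quantities by $\kappa_A$, $e_k^A$ and $r_k^A$. Then
$$e_k^A=(\delta V)^{-k/2}(e_k)_A,\qquad\mathbb E[\kappa_A;\mathcal G]\le4K .$$
We apply Proposition 4 to both $f$ and $g^A$.

*The terms $\gamma_ke_k$.* For all $V\ge 0$ we have
$$V^{k/2}\mathbf 1_{\mathcal G}=1+\tfrac k2(V-1)+O_*\big(2^{k/2}(V-1)^2\big).$$
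So (11) gives
$$\mathbb E[\langle e_k,g^A\rangle;\mathcal G]=\mathbb E\big[(\delta V)^{k/2}(\gamma_k+O_*(\kappa_A));\mathcal G\big]=\gamma_k\delta^{k/2}+O_*\big((2\delta)^{k/2}K\big).$$
Multiply by $\gamma_k$ and sum over $k\ge3$. By (5), the result is $G(\delta)-b^2\sqrt\delta+O(\kappa)$.

*The terms $r_k$.* We have $e_k^A=\delta^{-k/2}(e_k)_A+(1-V^{k/2})e_k^A$. So on $\mathcal G$, (10) gives
$$\langle r_k,g^A\rangle=\gamma_k\delta^{-k/2}\langle r_k,(e_k)_A\rangle+O_*\Big(\|(r_k)_A\|\big(\sqrt{\kappa_A}+2^{k/2}|V-1|\big)\Big).$$
By Cauchy–Schwarz, the error term has expectation $O_*\big((2\delta)^{k/2}\sqrt{\kappa K}\big)$ on $\mathcal G$. For the main term,
$$\delta^{-k/2}\,\mathbb E[\langle r_k,(e_k)_A\rangle;\mathcal G]=\delta^{k/2}\sum_{|B|=k}\hat r_k(B)\hat e_k(B)\Pr[\mathcal G\mid B\subseteq A].\tag{18}$$

Conditioning on $B\subseteq A$ amounts to replacing $A$ by $A\cup B$, which increases $V$ by at most $N_B/\delta$. By Markov's inequality,
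$$\Pr[\mathcal G^c\mid B\subseteq A]\le\min\{1,\,2\sqrt K+2N_B/\delta\}\le2\sqrt K+\sqrt{2N_B/\delta}.$$
By Cauchy–Schwarz and (8), the sum over $B$ in (18) is therefore $\langle r_k,e_k\rangle+O_*(\|r_k\|\sqrt K)$. By (8) and (11), $\langle r_k,e_k\rangle=O_*(\kappa)$.

So the total contribution of $r_k$ on $\mathcal G$ is $O_*\big((2\delta)^{k/2}\sqrt{\kappa K}\big)$. Summing over $k\ge1$ gives $O(\sqrt{\delta\kappa K})=O(\kappa)$. ∎

**Proof of Theorem 1(a).** We may assume that $f$ is standard. Suppose that $\delta$ is small and that $\mathrm{NS}_\delta(f)\ge G(\delta)$.

Since $G(\delta)\ge b^2\sqrt\delta$, equation (17) and Lemma 6 give $cv^2\le C\sqrt\delta\,v+\delta$. Thus $v=O(\sqrt\delta)$. By (3), $\mu=O(\sqrt\delta)$, and so $\Delta(w)\ge c\kappa/\delta$. Lemmas 5 and 7 now give
$$\mathrm{NS}_\delta(f)\le G(\delta)-\frac{c\kappa}{\sqrt\delta}+C\kappa .$$
This is a contradiction whenever $\delta\le\delta_0$, for a suitable absolute constant $\delta_0\in(0,\frac1{10}]$. ∎

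## 6. Small weights

Put $\eta=\frac1{\sqrt3\,\pi}-\frac16$. This number is positive, because $\pi<2\sqrt3$.

**Proposition 8.** *Fix $\rho_0\in[\frac12,1)$. For standard halfspaces with $\kappa\to0$, uniformly in $0<\rho\le\rho_0$,*
$$\frac{\mathrm{Stab}_\rho(f)-b^2\arcsin\rho}{\rho}\ge(\eta-o(1))\frac{b^2\kappa}{\sqrt{1-\rho^2}} .$$
*In particular, $W_1\ge b^2+(\eta-o(1))b^2\kappa$.*

*Proof.* It suffices to show that every sequence of standard halfspaces with $\kappa\to0$ has a subsequence along which the bound holds.

In Steps 1 and 2, all degrees are fixed. By (6), the commutator $aa^*-a^*a$ then equals $I+o(1)$ in operator norm. We can therefore use the usual algebra of creation and annihilation operators.

**Step 1: decomposing the remainders.** Put $r_k=0$ for $k<0$. By (6), (9) and (10), for odd $k\ge-1$,
$$ar_{k+2}+a^*r_k=-\Pi_{k+1}(Sm_1)+o(\sqrt\kappa)=o(\sqrt\kappa).\tag{19}$$
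For odd $j$ define
$$p_j=\sum_{l\ge0}\frac{(a^*)^{2l}r_{j-2l}}{2^l\,l!},\qquad\text{so that}\qquad r_k=\sum_{l\ge0}\frac{(-1)^l(a^*)^{2l}p_{k-2l}}{2^l\,l!}.$$
The inversion is the formal identity $e^{-t^2/2}e^{t^2/2}=1$. Each $p_j$ is homogeneous of degree $j$ and has norm $O(\sqrt\kappa)$. Commuting $a$ to the right and using (19), we get
$$ap_j=\sum_{l\ge0}\frac{(a^*)^{2l}\,(ar_{j-2l}+a^*r_{j-2l-2})}{2^l\,l!}+o(\sqrt\kappa)=o(\sqrt\kappa).$$
Commuting in the same way now gives
$$\langle(a^*)^lp_j,(a^*)^{l'}p_{j'}\rangle=\mathbf 1_{\{l=l',\,j=j'\}}\;l!\,\|p_j\|^2+o(\kappa).$$
Hence
$$\|r_k\|^2=\sum_{l\ge0}\binom{2l}l4^{-l}\|p_{k-2l}\|^2+o(\kappa),\qquad\langle r_j,p_j\rangle=\|p_j\|^2+o(\kappa).\tag{20}$$

Pass to a subsequence along which all of the following limits exist:
$$\theta=\lim\frac M{b\kappa},\qquad\sigma_j=\lim\frac{\|p_j\|^2}{b^2\kappa}\ge0\quad(j\text{ odd}).$$

**Step 2: $\sum_j\sigma_j\le\theta$.** Fix $J$ with $\sum_{j\le J}\sigma_j>0$, and let $P=\sum_{j\le J}p_j$. Then $\|aP\|=o(\|P\|)$.

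Expand $S^d=(a+a^*)^d$ and commute every $a$ to the right. Up to an operator of norm $o(1)$, the result is $\mathbb E[Z^d]\,I$ plus terms that begin with $a^*$ or end with $a$. Thus, for each fixed $d$,
$$\mathbb E[S^dP^2]=(\mathbb E Z^d+o(1))\|P\|^2 .$$
By the method of moments, the law of $S$ under the probability density $P^2/\|P\|^2$ tends to the law of $Z$. Its second moments are bounded, so $\mathbb E[|S|P^2]=(b+o(1))\|P\|^2$.

By (10) and (20), $\langle m_1,P\rangle=-\|P\|^2+o(\kappa)$. Inequality (13) now gives $\|P\|^2\le bM+o(\kappa)$. In the limit, this says that $\sum_{j\le J}\sigma_j\le\theta$.

**Step 3: the limiting error.** By (9), (10) and (12), $|W_k-\gamma_k^2|/\kappa$ is bounded by a fixed polynomial in $k$. We may therefore take limits term by term, uniformly for $\rho\le\rho_0$. Use (5), (12), (20) and the identity $\sum_l\binom{2l}l4^{-l}\rho^{2l}=(1-\rho^2)^{-1/2}$. This gives
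$$\frac{\mathrm{Stab}_\rho(f)-b^2\arcsin\rho}{\kappa\rho}\longrightarrow\frac{b^2L(\rho^2)}{\sqrt{1-\rho^2}},\qquad L(t)=\frac12-\theta+\sum_{j\text{ odd}}\sigma_j\,t^{(j-1)/2}.\tag{21}$$
The function $L$ is nondecreasing and convex on $[0,1]$. By Step 2, $L(1)\le\frac12$.

**Step 4: the sign of the error.** Let $J_i$ be as in Proposition 3. By (8) and (10),
$$\sum_iw_i^2J_i=\sum_k2^{-k}\langle N\Pi_kf,\Pi_kf\rangle=\kappa\sum_kk2^{-k}\gamma_k^2+O(\kappa^{5/4})=\Big(\frac{b^2}{\sqrt3}+o(1)\Big)\kappa .$$
By Cauchy–Schwarz, $\sum J_i^2\ge(b^4/3-o(1))\kappa$. Proposition 3 then gives
$$\mathrm{Stab}_{1/2}(f)-\tfrac13\ge(b^4/8-o(1))\kappa .$$
Comparing this with (21) at $\rho=\frac12$, we find $L(\frac14)\ge\sqrt3\,b^2/8=\sqrt3/(4\pi)$.

Convexity gives $L(\frac14)\le\frac34L(0)+\frac14L(1)$. So for every $t\in[0,1]$,
$$L(t)\ge L(0)\ge\frac{4L(\frac14)-L(1)}3\ge\frac1{\sqrt3\,\pi}-\frac16=\eta .$$
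Together with (21), this proves the first bound. The bound on $W_1$ is its limit as $\rho\to0$. ∎

## 7. Completing the proofs

Let $\rho_0=1-2\delta_0$. By Theorem 1(a), inequality (1) holds for every halfspace when $\rho\ge\rho_0$. Combining this with Proposition 8, we obtain an absolute constant $\kappa_0>0$ with the following property.

$(*)$ *Every standard halfspace with $\kappa\le\kappa_0$ satisfies $W_1\ge2/\pi$, and satisfies (1) for all $\delta\le\frac12$.*

**Proof of Theorem 1(b).** We may assume that $f$ is standard. By $(*)$, we may also assume that $\kappa>\kappa_0$. Then $\mu\ge\sqrt{\kappa_0}$, so by (3) some $\hat f(i)$ is at least an absolute constant.

Since $J_i\ge\hat f(i)^2/2$, Proposition 3 gives $\mathrm{Stab}_{1/2}(f)\ge\frac13+c$. On $[0,\frac34]$, the derivatives of $\mathrm{Stab}_\rho(f)$ and $b^2\arcsin\rho$ are bounded by an absolute constant. So (1) holds on an interval around $\delta=\frac14$ that does not depend on $f$. ∎

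**Proof of Theorem 1(c) and the second assertion of Theorem 2.** Suppose that no $\tau$ works. Then there is a sequence of halfspaces whose largest influences tend to $0$, each of which violates either $W^{\le1}\ge b^2$, or (1) at some $\rho\le\rho_0$. Pass to a subsequence along which $|\mathbb Ef|\to\alpha$.

*Case $\alpha=0$.* The influences of $\tilde f$ are $|\mathbb Ef|$ and the numbers $|\hat f(i)|$, so their maximum tends to $0$. By (3), the parameter $\kappa$ of $\tilde f$ tends to $0$. This contradicts $(*)$.

*Case $\alpha=1$.* Both $\mathrm{Stab}_\rho(f)$ and $W^{\le1}(f)$ are at least $(\mathbb Ef)^2$, which tends to $1$. This is again a contradiction.

*Case $0<\alpha<1$.* Write $f=\operatorname{sgn}(w_0+S)$ with $\sum_{i\ge1}w_i^2=1$. By (3), $\mu\to0$. Hence $|w_0|\to t>0$, where $\Pr[|Z|<t]=\alpha$.

Apply the two-dimensional central limit theorem, and differentiate the Gaussian quadrant probability in the correlation. This gives
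$$\mathrm{Stab}_\rho(f)\longrightarrow1-b^2\int_\rho^1\frac{e^{-t^2/(1+s)}}{\sqrt{1-s^2}}\,ds\;>\;1-b^2\int_\rho^1\frac{ds}{\sqrt{1-s^2}}=b^2\arcsin\rho .$$
By equicontinuity, the convergence is uniform on $[0,\rho_0]$. Also
$$W^{\le1}(f)\ge(\mathbb Ef)^2+\langle f,S\rangle^2\longrightarrow\alpha^2+b^2e^{-t^2}.$$
As a function of $t$, with $\alpha=\Pr[|Z|<t]$, the last expression equals $b^2$ at $t=0$. Its derivative is $2be^{-t^2/2}(\alpha-bte^{-t^2/2})$, which is positive for $t>0$. So both inequalities eventually hold along the sequence, a contradiction. ∎
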